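\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ai}{\Q_{p\to\infty}}
\newcommand{\per}{\widehat{per}}
\newcommand{\fil}{\mathrm{Fil}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\nc}{\langle\!\langle e_0,e_1\rangle\!\rangle}

\begin{document}
\title[The image of the completed finite period map]{Multiple harmonic sums and the image of the completed finite period map}
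\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiple harmonic sum is a truncation of the series defining a multiple zeta value. Rosen showed that series in these sums make up exactly the image of the completed finite period map, using a formula of Jarossay and a generation theorem of Yasuda. We give a short proof that assumes neither result. We read off two identities from the differential equation of the crystalline Frobenius. One inclusion then follows from a valuation estimate, and the other from an elementary lemma about words in two letters.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Multiple harmonic sums}
A \emph{composition} is a tuple $\bs=(s_1,\ldots,s_k)$ of positive integers, with \emph{weight} $|\bs|=s_1+\cdots+s_k$ and \emph{depth} $\ell(\bs)=k\geq 0$. To a composition and a prime $p$ one attaches the \emph{multiple harmonic sum}
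\[
H_{p-1}(\bs):=\sum_{p>n_1>\cdots>n_k>0}\frac{1}{n_1^{s_1}\cdots n_k^{s_k}},
\]
which is $1$ when $k=0$. These numbers satisfy many congruences modulo powers of $p$. A classical example is Wolstenholme's theorem that $H_{p-1}(1)\equiv 0\bmod p^2$ for $p\geq 5$. Quantities that can be expanded, uniformly in $p$, in powers of $p$ times multiple harmonic sums form a ring called the \emph{MHS algebra}.

\subsection{$p$-adic periods}
Such congruences reflect expansions in the $p$-adic multiple zeta values $\zeta_p(\bs)$. For instance, behind Wolstenholme's theorem is the series
\[
H_{p-1}(1)=-p^2\zeta_p(3)-p^4\zeta_p(5)-p^6\zeta_p(7)-\cdots.
\]
Rosen \cite{Ros19} organized these expansions into a homomorphism $\per$, the \emph{completed finite period map}, and proved that its image is the MHS algebra. His proof rests on two substantial results.

The first is a formula for $H_{p-1}(\bs)$ as a series in $p$-adic multiple zeta values. It was conjectured by Akagi, Hirose and Yasuda, and proved by Jarossay \cite{Jar15a} with the help of a separate study of overconvergent polylogarithms \cite{Jar15b}.

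The second is Yasuda's theorem \cite{Yas16} that the symmetric multiple zeta values, which give the leading terms of that formula, span all multiple zeta values. Yasuda's argument is an analysis of the linearized double shuffle space. Kina \cite{Kin26} recently gave a shorter one, which combines the Kaneko--Zagier theory of symmetric values, a theorem of Hirose on multitangent functions, and a lemma on differential operators. Seki \cite{Sek26} obtained a third proof from a basis theorem for formal multiple zeta values.

\subsection{Results}
We prove Rosen's theorem directly. It appears below as Theorem \ref{main}.

\begin{theorem*}[\cite{Ros19}, Theorem 3.3]
An element of $\Ai$ lies in the image of $\per$ if and only if it lies in the MHS algebra.
\end{theorem*}

We take as given only the construction of the objects in the statement, recalled in Section \ref{secper}. This includes the differential equation expressing that Frobenius is horizontal, and the integrality of $\zeta_p(\bs)$ for large $p$, without which $\per$ is not defined. The only relations among multiple zeta values that we quote are the shuffle relations. Double shuffle, duality, parity and multitangent functions play no part.

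In Section \ref{secfrob} we take one Taylor coefficient of the differential equation at $0$, and we evaluate the equation at $\infty$. Modulo harmonic sums and lower weight, the resulting identities say that a single polynomial is a commutator with each of $e_0$, $e_1$ and $e_0+e_1$. The lemma of Section \ref{secwords} forces this polynomial to vanish, and this step replaces Yasuda's theorem. The proof is assembled in Section \ref{secmhs}.

Several ingredients have precedents. Jarossay \cite[\S 4.2]{Jar14} identified the same Taylor coefficient with the remainder in his formula, and Proposition \ref{bound} is a large-$p$ counterpart of the main theorem of \cite{Jar15b}. The identity at $\infty$ is used by \"Unver \cite[\S 3.1]{Unv17}. Working modulo products and exploiting a cyclic symmetry are ideas found in both \cite{Yas16} and \cite{Kin26}. The closing successive approximation is the step that \cite{Ros19} credits to Jarossay. Our contributions are the direct proof of the estimate, and the use of cyclic symmetry in \emph{both} letters for the value at $\infty$.

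\section{The period map}
\label{secper}

\subsection{Words}
The weight $|w|$ of a word $w$ in $e_0,e_1$ is its length, and its depth $\ell(w)$ is the number of letters $e_1$ in it. For a composition $\bs$ we put $e_{\bs}:=e_0^{s_1-1}e_1\cdots e_0^{s_k-1}e_1$. If $F$ is a power series in the non-commuting variables $e_0,e_1$, then $F[w]$ is the coefficient of $w$, $F^{(N)}$ is the part of weight $N$, and $F^{\ab}$ is the series obtained by letting the variables commute. We write $[F,F']=\ad(F)F'=FF'-F'F$.

\subsection{$p$-adic multiple zeta values}
Let $\Phi\in\Q_p\nc$ be Deligne's $p$-adic associator, the image under Frobenius of the canonical de Rham path from $0$ to $1$ (\cite[\S 5.28]{DG05}, \cite{Fur07}). It is group-like with no linear term, so $\Phi^{\ab}=1$. The $p$-adic multiple zeta values are given by
\[
\Phi[e_{\bs}]=(-1)^{\ell(\bs)}\zeta_p(\bs).
\]
This is the normalization of \cite[Theorem 2.1]{Ros19}. By the shuffle relations, every $\Phi[w]$ is a linear combination of values $\zeta_p(\bs)$ of weight $|w|$, with integer coefficients independent of $p$. We have $\zeta_p(\bs)\in\Z_p$ for $p>|\bs|$ (see \cite{Cha17}; this was also announced by Akagi, Hirose and Yasuda). Hence the series
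\[
A:=\Phi^{-1}e_1\Phi
\]
satisfies $A[w]\in\Z_p$ for $p>|w|$.

The map $z\mapsto z^p$ lifts Frobenius on the complement in $\mathbb{P}^1$ of the disc $|z-1|<1$. This region is the closed unit disc in the coordinate $u=z/(z-1)$. Its ring of analytic functions is the ring $\Q_p\langle u\rangle$ of power series whose coefficients tend to $0$. Horizontality of Frobenius takes the following form (\cite[\S 19.6]{Del89}, \cite{Unv04}; for our normalization see \cite[Introduction and \S 2.1]{Fur07}, and for the domain see \cite[\S 1.2]{Jar15b}): \emph{there is a series $g\in\Q_p\langle u\rangle\nc$, equal to $1$ at $z=0$, such that}
\begin{equation}
\label{ode}
z\frac{dg}{dz}=(e_0+ue_1)\,g-g\,(e_0+\tilde uA),\qquad u=\frac{z}{z-1},\quad \tilde u=\frac{z^p}{z^p-1}.
\end{equation}

\subsection{The map $\per$}
The $\Q$-algebra $\Ai$ consists of the families $(x_p)\in\prod_p\Q_p$ with $v_p(x_p)$ bounded below, modulo those with $v_p(x_p)\to\infty$. It is separated and complete for the filtration
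\[
\fil^n\Ai:=\{(x_p):\liminf v_p(x_p)\geq n\}.
\]
Finitely many primes can be ignored, so we take $p$ odd throughout. We write $p$, $\zeta_p(\bs)$ and $H_{p-1}(\bs)$ also for the corresponding elements of $\Ai$.

Let $\cA$ be the algebra of motivic multiple zeta values modulo $\zeta^{\mathfrak m}(2)$. It is spanned over $\Q$ by elements $\zeta^{\mathfrak a}(\bs)$.

\begin{definition}[\cite{Ros19}]
The map $\per\colon\cA((T))\to\Ai$ is the continuous ring homomorphism sending $\zeta^{\mathfrak a}(\bs)$ to $\zeta_p(\bs)$ and $T$ to $p$.
\end{definition}

We will work with the subring
\[
I:=\per\bigl(\cA[[T]]\bigr)\subset\fil^0\Ai.
\]
The image of $\per$ is $I[1/p]$, and the coefficients of $\Phi$ and $A$ lie in $I$. By lifting each term to $\cA[[T]]$ we see that
\begin{equation}
\label{closed}
x_0,x_1,\ldots\in I\quad\Longrightarrow\quad\sum_{n\geq 0}p^nx_n\in I.
\end{equation}

\section{The Frobenius equation}
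\label{secfrob}
In this section $p$ is a fixed odd prime. We expand $g$ in both coordinates,
\[
g=\sum_{n\geq 0}a_nu^n=\sum_{n\geq 0}b_nz^n,\qquad a_0=b_0=1,
\]
and define three elements of $\Q_p\nc$:
\[
S:=b_0+\cdots+b_{p-1},\qquad B:=b_p,\qquad G:=g|_{u=1}=\sum_{n\geq 0}a_n.
\]
In the coordinate $u$ we have
\[
z\frac{d}{dz}=u(1-u)\frac{d}{du},\qquad \tilde u=\frac{u^p}{u^p+(1-u)^p}=\frac{u^p}{1-pq(u)},
\]
where $q\in\Z[u]$ has degree less than $p$ and $q(0)=q(1)=0$.

\subsection{The coefficient of $z^p$}
Define polynomials $E_{\bs}$ by $E_{\varnothing}=1$ and $E_{(s,\bt)}=\ad(e_0)^{s-1}(e_1E_{\bt})$. Then $E_{\bs}$ is homogeneous of weight $|\bs|$, and $E_{\bs}-e_{\bs}$ is an integer combination of words ending in $e_0$.

\begin{proposition}
\label{zero}
We have $S=\sum_{\bs}(-1)^{\ell(\bs)}H_{p-1}(\bs)E_{\bs}$ and
\begin{equation}
\label{id0}
A=e_1S+pB-[e_0,B].
\end{equation}
\end{proposition}

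\begin{proof}
We have $u=-z-z^2-\cdots$ and $\tilde u=-z^p-z^{2p}-\cdots$, so the coefficient of $z^p$ in \eqref{ode} gives \eqref{id0}. For $0<n<p$, the coefficient of $z^n$ gives $nb_n=[e_0,b_n]-e_1\sum_{m<n}b_m$. Equivalently,
\[
b_n=-\sum_{s\geq 1}\frac{1}{n^s}\sum_{m<n}\ad(e_0)^{s-1}(e_1b_m).
\]
Iterating this down to $b_0=1$ yields the formula for $S$.
\end{proof}

\subsection{The value at infinity}

\begin{proposition}
\label{infty}
We have
\begin{equation}
\label{idinf}
[e_0+e_1,G]=G\,(A-e_1).
\end{equation}
Moreover $G^{\ab}=1$, and $B[e_0^j]=0$ for all $j\geq 0$.
\end{proposition}

\begin{proof}
At $u=1$ the left side of \eqref{ode} vanishes and $\tilde u=1$, which gives \eqref{idinf}. Since $A^{\ab}=e_1$, we also have $z\,dg^{\ab}/dz=(u-\tilde u)e_1g^{\ab}$. The unique solution equal to $1$ at $z=0$ is $g^{\ab}=\exp(\lambda e_1)$, where
\[
\lambda=\frac1p\log\frac{(1-z)^p}{1-z^p}=-\frac1p\log\bigl(1-pq(u)\bigr)\in\Q_p\langle u\rangle.
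\]
Thus each $g[e_0^j]$ is constant, and $G^{\ab}=1$ because $q(1)=0$.
\end{proof}

\subsection{A valuation estimate}

\begin{proposition}
\label{bound}
If $p>2|w|$, then $B[w]$ and $G[w]$ have valuation at least $-|w|/2-\ell(w)$.
\end{proposition}

\begin{proof}
The series $G$ is the sum of the $a_n$, and $B$ is an integer combination of $a_1,\ldots,a_p$. So it suffices to show that for all $n\geq 0$,
\begin{equation}
\label{est}
v_p(a_n[w])\geq\Bigl(1-\frac{|w|}{p}\Bigr)\Bigl\lceil\frac np\Bigr\rceil-\frac{|w|}{2}-\ell(w).
\end{equation}
We use induction on $|w|$. The cases $w=\varnothing$ and $n=0$ hold because $g[\varnothing]=1$ and $a_0=1$. Otherwise put
\[
\epsilon:=1-\frac{|w|-1}{p}\in\Bigl[\frac12,1\Bigr],\qquad \kappa:=\frac{|w|-1}{2}+\ell(w),\qquad k:=\Bigl\lceil\frac np\Bigr\rceil,
\]
so that the right side of \eqref{est} is $\epsilon k-\kappa-1/2-k/p$.

Write the right side of \eqref{ode} as $\sum r_mu^m$. We claim that
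\begin{equation}
\label{estr}
v_p(r_m[w])\geq\epsilon\lceil m/p\rceil-\kappa.
\end{equation}
For the terms coming from $[e_0,g]$, this is the induction hypothesis. Every other term has the form $\pm c\,d\,a_{m-j}[w']$, where $c$ is the coefficient of $u^j$ in $u$ or $\tilde u$, and $d\in\Z_p$ is a coefficient of $e_1$ or $A$. Each word occurring in $e_1$ or $A$ contains $e_1$, so $|w'|<|w|$ and $\ell(w')<\ell(w)$. The expansion $\tilde u=\sum_{i\geq 0} p^iu^pq(u)^i$ shows that $v_p(c)\geq\lceil j/p\rceil-1$, and this bound holds for $u$ as well. The term therefore has valuation at least
\[
\bigl(\lceil j/p\rceil-1\bigr)+\bigl(\epsilon\lceil(m-j)/p\rceil-\kappa+1\bigr)\geq\epsilon\lceil m/p\rceil-\kappa,
\]
which proves \eqref{estr}.

Equation \eqref{ode} says that $ma_m-(m-1)a_{m-1}=r_m$. Since $a_m[w]\to 0$, summing over $m>n$ gives
\[
n\,a_n[w]=-\sum_{m>n}r_m[w].
\]
If $p\nmid n$, we get $v_p(a_n[w])\geq\epsilon k-\kappa$, which is enough. If $n=kp$, then $\lceil m/p\rceil\geq k+1$ for all $m>n$, while $v_p(n)=1+v_p(k)\leq 1+k/p$. Hence
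\[
v_p(a_n[w])\geq\epsilon(k+1)-\kappa-1-k/p\geq\epsilon k-\kappa-1/2-k/p.\qedhere
\]
\end{proof}

\section{A lemma on words}
\label{secwords}
The first step in the proof below, which passes from a commutator relation to a cyclic symmetry, is standard (see \cite[\S 6]{Dri91} and \cite{Sch12}).

\begin{lemma}
\label{words}
Let $V$ be a $\Q$-vector space, and suppose $F,P,Q\in V\otimes\Q\langle e_0,e_1\rangle$ satisfy
\[
[e_1,F]=[e_0,P],\qquad [e_0,F]=[e_1,Q],\qquad F^{\ab}=0.
\]
Then $F=0$.
\end{lemma}

\begin{proof}
Put $C:=e_1F-e_0P=Fe_1-Pe_0$. For every word $w$ we have $C[e_1w]=F[w]=C[we_1]$ and $C[e_0w]=-P[w]=C[we_0]$, so the coefficients of $C$ are invariant under rotation of words. In particular $C[e_1\alpha e_1\beta]=C[e_1\beta e_1\alpha]$ for all words $\alpha,\beta$. This is the case $i=1$ of the rule
\[
F[\alpha e_i\beta]=F[\beta e_i\alpha],
\]
and the case $i=0$ follows in the same way from the second hypothesis. We apply the rule three times, each time at the underlined letter:
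\[
F[\alpha\,\underline{e_0}\,e_1\beta]=F[\underline{e_1}\,\beta e_0\alpha]=F[\beta\,\underline{e_0}\,\alpha e_1]=F[\alpha e_1e_0\beta].
\]
So $F[w]$ does not change when the letters of $w$ are permuted. The coefficient of $w^{\ab}$ in $F^{\ab}$ is then $\binom{|w|}{\ell(w)}F[w]$, and hence $F[w]=0$.
\end{proof}

\section{The MHS algebra}
\label{secmhs}

\begin{definition}[\cite{Ros19}, Definition 3.1]
The \emph{MHS algebra} is the set of sums $\sum_{i\geq 1}c_ip^{m_i}H_{p-1}(\bs_i)\in\Ai$, where the $c_i\in\Q$, the $m_i\in\Z$ and the compositions $\bs_i$ do not depend on $p$, and $m_i\to\infty$.
\end{definition}

Let $M\subset\Ai$ be the $\Q$-span of the $H_{p-1}(\bs)$. It is a ring, since a product of two nested sums splits into nested sums according to the relative order of the indices. Collecting equal powers of $p$, we can describe the MHS algebra as the set of sums
\begin{equation}
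\label{laurent}
\sum_{n\geq n_0}p^nh_n,\qquad n_0\in\Z,\quad h_n\in M.
\end{equation}

We now let $p$ vary. By Propositions \ref{zero} and \ref{bound}, $S$ becomes a series with coefficients in $M$, and $B$ and $G$ become series with coefficients in $\Ai$. The identities \eqref{id0} and \eqref{idinf} hold in $\Ai\nc$.

\begin{proposition}
\label{first}
The coefficients of $B$ lie in $I$, and $M\subset I$.
\end{proposition}

\begin{proof}
The coefficient of $e_0w$ in \eqref{id0} gives $B[w]=(Be_0-A)[e_0w]+pB[e_0w]$. By Proposition \ref{bound}, $p^nB[e_0^nw]$ has valuation at least $(n-|w|)/2-\ell(w)$ for large $p$, so it tends to $0$ in $\Ai$ as $n\to\infty$. Iterating, we obtain
\begin{equation}
\label{Bseries}
B[w]=\sum_{n\geq 1}p^{n-1}(Be_0-A)[e_0^nw].
\end{equation}
If $w$ contains no $e_1$, then $B[w]=0$ by Proposition \ref{infty}. For the remaining words we use induction on the number of letters after the last $e_1$. The coefficient $(Be_0)[e_0^nw]$ is $0$ if $w$ ends in $e_1$, and it is $B[e_0^nw']$ if $w=w'e_0$. In both cases it lies in $I$, so $B[w]\in I$ by \eqref{closed}.

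Now \eqref{id0} shows that $S$ has coefficients in $I$. Among them is $S[e_{\bs}]=(-1)^{\ell(\bs)}H_{p-1}(\bs)$.
\end{proof}

\begin{remark}
Taking the coefficient of $e_1e_{\bs}$ in \eqref{id0} and using \eqref{Bseries} gives
\[
(-1)^{\ell(\bs)}H_{p-1}(\bs)=\sum_{n\geq 0}p^nA[e_0^ne_1e_{\bs}].
\]
This is Jarossay's formula, viewed as an identity in $\Ai$.
\end{remark}

\begin{proposition}
\label{second}
We have $I=M+pI$.
\end{proposition}

\begin{proof}
By Proposition \ref{first}, $J:=M+pI$ is a $\Q$-subalgebra of $I$. The $\zeta_p(\bs)$ span $I$ modulo $pI$, so it is enough to show that $\Phi$ has coefficients in $J$. We prove by induction on $N$ that both $\Phi^{(N)}$ and $G^{(N)}$ have coefficients in $J$. For $N=0$ both are equal to $1$.

Let $N\geq 1$, and write $\equiv$ for equality of coefficients in the vector space $V=\Ai/J$. Because $J$ is a ring, the induction hypothesis and $A=\Phi^{-1}e_1\Phi$ show that $A^{(j)}\equiv 0$ for $j\leq N$, and that
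\[
A^{(N+1)}\equiv[e_1,\Phi^{(N)}].
\]
The series $e_1S$ and $pB$ have coefficients in $J$, so \eqref{id0} gives
\[
A^{(N+1)}\equiv-[e_0,B^{(N)}].
\]
Since $A-e_1$ has no terms of weight less than $2$, the right side of \eqref{idinf} in weight $N+1$ is $A^{(N+1)}+\sum_{0<j<N}G^{(j)}A^{(N+1-j)}$. Therefore
\[
A^{(N+1)}\equiv[e_0+e_1,G^{(N)}].
\]
Comparing the third expression with the first two, we find
\[
[e_1,G^{(N)}]\equiv[e_0,-B^{(N)}-G^{(N)}],\qquad [e_0,G^{(N)}]\equiv[e_1,\Phi^{(N)}-G^{(N)}].
\]
As $G^{\ab}=1$, Lemma \ref{words} shows that $G^{(N)}\equiv 0$.

It follows that $[e_1,\Phi^{(N)}]\equiv 0$. For $|w|=N-1$, the coefficients of $e_1we_0$ and $e_1we_1$ give $\Phi[we_0]\equiv 0$ and $\Phi[we_1]\equiv\Phi[e_1w]$. By moving final letters $e_1$ to the front, we see that every word of weight $N$ containing $e_0$ has its coefficient in $J$. Finally $\Phi[e_1^N]=0$, because $\Phi^{\ab}=1$.
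\end{proof}

\begin{theorem}
\label{main}
The MHS algebra equals the image of $\per$.
\end{theorem}

\begin{proof}
By Proposition \ref{first} and \eqref{closed}, every sum \eqref{laurent} lies in $I[1/p]$, which is the image of $\per$.

Conversely, let $x_0\in I$. Proposition \ref{second} lets us write successively $x_n=h_n+px_{n+1}$, with $h_n\in M$ and $x_{n+1}\in I$. Since $p^nx_n\in\fil^n\Ai$, we have $x_0=\sum_{n\geq 0}p^nh_n$. Dividing by powers of $p$, we conclude that every element of $I[1/p]$ has the form \eqref{laurent}.
\end{proof}

\begin{thebibliography}{Jar15b}

\bibitem[Cha17]{Cha17}
A.~Chatzistamatiou, \emph{On integrality of $p$-adic iterated integrals}, J. Algebra \textbf{474} (2017).

\bibitem[Del89]{Del89}
P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in Galois groups over $\Q$, MSRI Publ. \textbf{16}, Springer, 1989.

\bibitem[DG05]{DG05}
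P.~Deligne and A.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem[Dri91]{Dri91}
V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991).

\bibitem[Fur07]{Fur07}
H.~Furusho, \emph{$p$-adic multiple zeta values II: Tannakian interpretations}, Amer. J. Math. \textbf{129} (2007); arXiv:math/0506117.

\bibitem[Jar14]{Jar14}
D.~Jarossay, \emph{Adjoint cyclotomic multiple zeta values and cyclotomic multiple harmonic values}, arXiv:1412.5099.

\bibitem[Jar15a]{Jar15a}
D.~Jarossay, \emph{Pro-unipotent harmonic actions and a computation of $p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.

\bibitem[Jar15b]{Jar15b}
D.~Jarossay, \emph{A bound on the norm of overconvergent $p$-adic multiple polylogarithms}, arXiv:1503.08756.

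\bibitem[Kin26]{Kin26}
K.~Kina, \emph{An explicit expression for MZVs in terms of symmetric MZVs}, arXiv:2607.05795.

\bibitem[Ros19]{Ros19}
J.~Rosen, \emph{The completed finite period map and Galois theory of supercongruences}, Int. Math. Res. Not. (2019). Numbering refers to the arXiv version of March 2017.

\bibitem[Sch12]{Sch12}
L.~Schneps, \emph{Double shuffle and Kashiwara--Vergne Lie algebras}, J. Algebra \textbf{367} (2012).

\bibitem[Sek26]{Sek26}
S.~Seki, \emph{On Zhao's conjectural basis for finite multiple zeta values}, arXiv:2611.18536.

\bibitem[\"Unv04]{Unv04}
S.~\"Unver, \emph{$p$-adic multi-zeta values}, J. Number Theory \textbf{108} (2004).

\bibitem[\"Unv17]{Unv17}
S.~\"Unver, \emph{Cyclotomic $p$-adic multi-zeta values}, arXiv:1701.05729.

\bibitem[Yas16]{Yas16}
S.~Yasuda, \emph{Finite real multiple zeta values generate the whole space $Z$}, Int. J. Number Theory \textbf{12} (2016); arXiv:1403.1134.

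\end{thebibliography}
\end{document}
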